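\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\title[Division Theorems and Algebraic Relations]{Division Theorems and Algebraic Relations among the Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\noi}{\noindent}
\newcommand{\co}{{\mathcal O}}
\newcommand{\si}{{\mathscr I}}
\newcommand{\sj}{{\mathscr J}}
\newcommand{\sk}{{\mathscr K}}
\newcommand{\se}{{\mathscr E}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}

\theoremstyle{plain}
\newtheorem{m-thm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
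\newtheorem{defn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}
\newtheorem*{ex}{\sc Example}

\begin{document}
\maketitle

\section{Introduction}

Given holomorphic functions $f$ and $g=(g^1,\dots,g^p)$, the division problem asks for a holomorphic solution of
\[
g\cdot h:=\sum g^jh_j=f,
\]
with bounds. On a pseudoconvex domain in $\C^n$, Skoda \cite{s72} solved it when $|f|^2|g|^{-2(q+1+\ve)}$ is integrable against a plurisubharmonic weight, where $q=\min(n,p-1)$. This number $q$ reappears in the applications, for instance in the Brian\c con-Skoda Theorem and in Siu's results on generation of section rings \cite{siu}.

Varolin \cite{v} twisted Skoda's estimate, and so replaced $|g|^{-2\ve}$ by a large family of more slowly growing weights. Takakura \cite{t} later found sharp estimates for such weights, and Kim \cite{k} and Jeong \cite{j} treated projective and compact K\"ahler manifolds. All these theorems have Skoda's exponent. One can replace it by the rank of the map $[g]$ to $\PP^{p-1}$, but for a very ample linear system that rank is still $n$.

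In this paper we show that nonlinear relations among the generators lower the exponent further. We find the optimal exponent in terms of the dimension, codimension and degree of the variety that the relations define.

The setting is that of \cite{v}. Thus $X$ is a connected K\"ahler manifold of dimension $n\ge1$ that is {\it essentially Stein}, meaning that the complement of some proper subvariety is Stein. The holomorphic line bundles $F,E\to X$ have singular metrics $e^{-\psi},e^{-\eta}$ with locally integrable weights, the sections $g^1,\dots,g^p\in H^0(X,E)$ are not all zero, and
\[
\xi=1-\log(|g|^2e^{-\eta}).
\]
We write $\PP=\PP^{p-1}$ and regard $[g]$ as a map $X-\{g=0\}\to\PP$.

\begin{defn}
Let $Y\subset\PP$ be an irreducible projective variety of dimension $m$, of degree $d$, and of codimension $c$ in its linear span. We set
\[
q(Y)=m-\frac cd .
\]
For a reducible algebraic set, $q(Y)$ is the maximum over the components.
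\end{defn}

Since $0\le c<d$, we have $m-1<q(Y)\le m$, with equality only for linear spaces. Here is our main result.

\begin{m-thm}\label{main}
Suppose that $[g]$ takes values in an irreducible projective variety $Y$ of positive dimension, and that $\eta$ is locally bounded above. Put
\[
q=\min(n,q(Y)).
\]
Let $\phi:\R\to\R$ be a concave $C^1$ function with $\phi'>0$ and $a\le\phi'\le b$, where $a\ge0$. Assume that
\[
\ddb\psi\ge(q+1+s)\ddb\eta\qquad\text{for }s=a\text{ and }s=b.
\]
Then for each $f\in H^0(X,F+K_X)$ that makes the right hand side below finite, there are $h_1,\dots,h_p\in H^0(X,F-E+K_X)$ with $g\cdot h=f$ and
\[
\int_X\frac{|h|^2\phi'(\xi)e^{\phi(\xi)}e^{-(\psi-\eta)}}{(|g|^2e^{-\eta})^q}
\le C\int_X\frac{|f|^2e^{\phi(\xi)}e^{-\psi}}{(|g|^2e^{-\eta})^{q+1}}.
\]
The constant $C$ depends only on $Y$ and on an upper bound for $b$.
\end{m-thm}

The choice $Y=\PP$ gives the old exponent. If $X$ is compact, or $g$ is polynomial, we can take for $Y$ the closure of the image of $[g]$. Then $q<\min(n,p-1)$, unless $Y$ is a linear space of that dimension.

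\begin{rmk}
The summand $1$ in the curvature hypothesis appears because $\psi$ is a weight for $F$. The corresponding hypothesis of \cite{v} should be read for the weight $\psi-\eta$ of $F-E$, as it is in \cite{a,j}.
\end{rmk}

Above $q(Y)$ we can allow general twisting, and the relations need only hold approximately.

\begin{defn}
A \emph{twist} is a triple $(\phi,\tau,A)$ of smooth functions on $\R$ or on $[1,\infty)$ with $\tau,A>0$,
\[
\kappa:=\tau\phi'+\tau'\ge0\quad\text{and}\quad\tau\phi''+\tau''+(\tau')^2/A\le0.
\]
\end{defn}

These are the inequalities that the proof in \cite{v} needs from a Skoda triple. In the notation used there, $qB=q+\kappa/\tau$. On $X$, these functions are always evaluated at $\xi$.

\begin{m-thm}\label{open}
Let $Y\subset\PP$ be an algebraic set and let $q>q(Y)$ be real. There are a neighborhood $U$ of $Y$ and a constant $C$, depending only on $Y$ and $q$, with the following property. Suppose that $[g]$ takes values in $U$ and that $\eta$ is smooth. Let $(\phi,\tau,A)$ be a twist, defined on the range of $\xi$, such that $e^{\phi(x)+qx}/(\tau(x)+A(x))$ stays away from $0$ as $x\to+\infty$. Assume that
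\[
\ddb\psi\ge(q+1+\kappa/\tau)\ddb\eta .
\]
Then each $f\in H^0(X,F+K_X)$ that makes the right hand side below finite equals $g\cdot h$ for a holomorphic $h$ with
\[
\int_X\frac{|h|^2e^{\phi(\xi)}e^{-(\psi-\eta)}}{(\tau+A)(|g|^2e^{-\eta})^q}
\le C\int_X\frac{|f|^2e^{\phi(\xi)}e^{-\psi}}{\tau\,(|g|^2e^{-\eta})^{q+1}}.
\]
\end{m-thm}

This is the estimate of \cite[Theorem 1]{v}, with the new exponent and with a constant in place of the factor $B/(B-1)$. To discuss optimality we use the following notion.

\begin{defn}
A set $Z\subset\PP$ has \emph{property $(D_r)$} if there is a constant $C$ such that the following holds. For every Stein manifold $X$, every holomorphic $g:X\to\C^p-\{0\}$ with $[g](X)\subset Z$, every smooth plurisubharmonic $\vp$ and every holomorphic form $f$ of top degree, the equation $g\cdot h=f$ has a holomorphic solution with
\[
\int_X\frac{|h|^2e^{-\vp}}{|g|^{2r}}\le C\int_X\frac{|f|^2e^{-\vp}}{|g|^{2r+2}} .
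\]
We denote by $q_*(Z)$ the infimum of such $r\ge0$.
\end{defn}

Adding a multiple of $\log|g|^2$ to $\vp$ shows that $(D_r)$ holds for all $r>q_*(Z)$. Let $M$ be the kernel of the tautological map $\co_\PP^p\to L:=\co_\PP(1)$. Cones may have empty vertex.

\begin{m-thm}\label{sharp}
Every irreducible $Y$ of positive dimension satisfies $q_*(Y)\le q(Y)$. Equality holds if and only if $Y$ is
\begin{enumerate}
\item a linear space, or
\item a cone over a rational curve on whose normalization $M$ has a summand $\co_{\PP^1}(c-d)$, or
\item a cone over a projection of the Veronese surface to $\PP^4$ from a point off the surface.
\end{enumerate}
Equality occurs for every possible triple $(m,c,d)$.
\end{m-thm}

The proofs rest on a version of Skoda's inequality with the smaller exponent, Theorem \ref{ineq}. We construct a metric for $M$ along a curve section of $Y$ and then spread it over $Y$. To reach the exponent $q(Y)$ itself we also use the Ohsawa-Takegoshi Theorem, averaged over hyperplanes, and the classification of varieties of minimal degree. Division was first derived from extension, in a different way, by Ohsawa \cite{o}.

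The results have some limits. Our constants are not explicit. At the exponent $q(Y)$ we treat the weights of Theorem \ref{main}, which include those of all the corollaries in \cite[\S2]{v}, but not every twist. We compute $q_*(Y)$ for all curves and all images of projective space, but not for every variety.

\tableofcontents

\section{Corollaries of Theorems \ref{main} and \ref{open}}\label{cors}

\begin{ex}
Taking $\phi(x)=\ve x$ in Theorem \ref{main} gives Skoda's theorem with the new exponent.

\begin{thm}
Let $Y$, $g$, $\eta$ and $q$ be as in Theorem \ref{main}, let $0<\ve\le1$, and assume $\ddb\psi\ge(q+1+\ve)\ddb\eta$. Whenever the right hand side below is finite, $g\cdot h=f$ has a holomorphic solution with
\[
\int_X\frac{|h|^2e^{-(\psi-\eta)}}{(|g|^2e^{-\eta})^{q+\ve}}\le\frac{C_Y}\ve\int_X\frac{|f|^2e^{-\psi}}{(|g|^2e^{-\eta})^{q+1+\ve}} .
\]
\end{thm}

If $|g|^2e^{-\eta}\le1$, we may prescribe $\phi$ on $[1,\infty)$ and continue it linearly. The choice $\phi=\ve\log x$, for any $\ve>0$, gives the weight $\xi^{\ve-1}$ for $h$ and $\xi^\ve$ for $f$. If $R\ge1$ is continuous and increasing and $1/R$ is integrable, then $e^{\phi(x)}=1+\int_1^xdt/R(t)$ gives the weight $1/R(\xi)$ for $h$ and a bounded weight for $f$. These are the remaining pairs of weights in \cite[\S2]{v}.
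\end{ex}

\begin{ex}
The exponent is optimal for all $m\ge1$ and $1\le c<d$. On the unit ball of $\C^{m+1}$ let
\[
g=(s^d,s^{d-1}t,\dots,s^{d-c}t^c,t^d,y_1^d,\dots,y_{m-1}^d),\qquad f=s^{d-c-1}(ty_1\cdots y_{m-1})^{d-1}.
\]
The image $Y$ of $[g]$ has invariants $(m,c,d)$. As $\deg f+m+1=(q(Y)+1)d$, the function $|f|^2|g|^{-2r-2}$ is integrable for every $r<q(Y)$. But $f$ is not in the monomial ideal generated by $g$.

Nor can the constant depend on $(m,c,d)$ alone. Take $g=(1,z,\delta z^2)$ and $f=dz$ on $\C$. If these conics had $(D_1)$ with a common constant, letting $\delta\to0$ would give a nonzero entire $h$ with $\int|h|^2(1+|z|^2)^{-1}<\infty$, which is impossible.
\end{ex}

\begin{ex}
Let $X$ be projective, let $G^1,\dots,G^p\in H^0(X,E)$ be not all zero, and let $H$ be a line bundle with a non-negatively curved singular metric $e^{-\vp}$. Put $\sj_k=\si(e^{-\vp}|G|^{-2(n+k)})$. Siu \cite{siu} proved that for $k\ge1$,
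\begin{equation}\label{siu}
H^0(X,((n+k+1)E+H+K_X)\otimes\sj_{k+1})=\sum_jG^jH^0(X,((n+k)E+H+K_X)\otimes\sj_k).
\end{equation}
The case $k=0$ motivated much of \cite{v}, where the ideal $\sj_0$ is modified. We can now say exactly when no modification is needed.

\begin{thm}
The identity \eqref{siu} holds with $k=0$ for all $(H,\vp)$ if and only if the closure $Y$ of the image of $[G]$ is not a linear space of dimension $n$.
\end{thm}

\begin{proof}
If $Y$ is not such a space, then $q(Y)<n$. Apply Theorem \ref{open} with $q=n$, the twist $(0,1,1)$, any smooth $\eta$, and $\psi=\vp+(n+1)\eta$. This gives the nontrivial inclusion.

Otherwise we may assume $G=(G^0,\dots,G^n)$, with $z=(G^1/G^0,\dots,G^n/G^0)$ generically finite. Take $H$ trivial and $\vp=0$. Then $f=(G^0)^{n+1}dz_1\wedge\dots\wedge dz_n$ belongs to the left hand side. If it belonged to the right hand side, averaging the coefficients over the fibers of $z$ would give entire functions $u_j$ on $\C^n$ with $u_0+\sum z_ju_j=1$ and $\int|u|^2(1+|z|^2)^{-n}<\infty$. The second condition forces $u=0$.
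\end{proof}

For very ample $E$ and trivial ideals, this exceptional role of $\PP^n$ is familiar from the theory of syzygies \cite{el}.
\end{ex}

\begin{ex}
Theorem \ref{open} also applies to germs that satisfy no algebraic relation. Let $\mathfrak a=(g^1,\dots,g^p)\ne0$ be an ideal of $\co_{\C^n,0}$. The limit values of $[g]$ at $0$ form an algebraic set $Y_0$, the fiber of the blow-up of $\mathfrak a$. The following identity is classical when $\lambda$ is at least the analytic spread $\dim Y_0+1$.

\begin{thm}
For every plurisubharmonic germ $\vp$ and every $\lambda\ge q(Y_0)+1$,
\[
\si(e^{-\vp}|g|^{-2\lambda})_0=\mathfrak a\cdot\si(e^{-\vp}|g|^{-2(\lambda-1)})_0 .
\]
In particular, $|f|\le C|g|^{q(Y_0)+1}$ implies $f\in\mathfrak a$.
\end{thm}

\begin{proof}
Let $f$ belong to the left hand side. By strong openness \cite{gz2}, $|f|^2e^{-\vp}|g|^{-2\lambda-2\ve}$ is integrable near $0$ for some $\ve>0$. Apply Theorem \ref{open} with $q=\lambda-1+\ve$ and the twist $(0,1,1)$, on a ball so small that $[g]$ takes values in $U$. The other inclusion is clear.
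\end{proof}
\end{ex}

\section{Classical $L^2$ estimates}

\noi{\bf Conventions.}
Let $\omega=\ddb\log|x|^2$ be the Fubini-Study form of $\PP$, and let $\omega_g=\ddb\log|g|^2$. Curvature inequalities are meant in the sense of Nakano, and a scalar form stands for its product with the identity. A metric $H$ for a vector bundle over an open subset of $\PP$ is {\it $r$-positive} if $\ii\Theta_H+r\omega>0$.

Until Section \ref{proofs} we work with {\it smooth data}: a Stein manifold $X$, a holomorphic map $g:X\to\C^p-\{0\}$, a holomorphic form $f$ of top degree, and smooth functions $\vp,\eta$. The function $\vp$ plays the role of $\psi-(q+1)\eta$. Estimates are asserted when their right hand sides are finite.

We will use two standard facts about curvature. The first is {\it Skoda's inequality} \cite{s72,s78}: the Euclidean metric of $[g]^*M$ satisfies
\begin{equation}\label{skoda}
\ii\Theta+\min(n,p-1)\,\omega_g\ge0 .
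\end{equation}
The second is {\it rescaling}. Split an extension of Hermitian bundles smoothly, and multiply the metric of the subbundle by $s$. As $s\to0$, uniformly on compact sets, the second fundamental form tends to $0$ and the curvature tends to that of the direct sum.

\medskip

\noi{\bf Existence and extension.}
The next two theorems go back to Ohsawa and Takegoshi \cite{ot}. We take them from \cite{d}.

\begin{thm}\label{exist}
Let $H$ be a smooth metric for a holomorphic vector bundle on a Stein manifold $X$. Let $\tau,A>0$ be smooth functions and $\theta\ge0$ a continuous $(1,1)$-form with
\[
\tau\ii\Theta_H-\ddb\tau-A^{-1}\ii\di\tau\wedge\dbar\tau\ge\theta .
\]
Then each $\dbar$-closed $(n,1)$-form $\alpha$ with values in the bundle equals $\dbar u$, where $\int|u|_H^2/(\tau+A)\le2\int|\alpha|^2_{H,\theta}$.
\end{thm}

For degenerate $\theta$, the last norm is the limit of the norms for positive forms decreasing to $\theta$. This case, and that of unbounded $\tau$ and $A$, follow as usual by exhausting $X$ and adding a small strictly plurisubharmonic weight.

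\begin{thm}\label{extend}
Let $X,g,\vp$ be smooth data with $\vp$ plurisubharmonic, and let $r>0$. Let $w\in\co(X)$ satisfy $|w|\le2|g|$, with $dw\ne0$ on $S=\{w=0\}$. For each holomorphic top form $k$ on $S$ there is a holomorphic top form $\tilde k$ on $X$, equal to $k\wedge dw$ along $S$, with
\[
\int_X\frac{|g|}{|w|}\,\frac{|\tilde k|^2e^{-\vp}}{|g|^{2r+2}}\le C_r\int_S\frac{|k|^2e^{-\vp}}{|g|^{2r}} .
\]
\end{thm}

This is the extension theorem of \cite{d} for the weight $\vp+(r+1)\log|g|^2$ and the section $w$, normed by $\|w\|=e^{-\max(1,1/r)}|w|/(2|g|)$. That theorem even allows the factor $(\|w\|\log\|w\|)^{-2}$ in place of $|g|/|w|$.

\medskip

\noi{\bf From curvature to division.}
The argument of \cite{s78,v} works with any metric on $M$.

\begin{prop}\label{basic}
Consider smooth data and a metric $H$ for $[g]^*M$ with $K^{-1}|u|^2\le|u|^2_H\le K|u|^2$ and $\ii\Theta_H+r\omega_g\ge0$. Let $q\ge r$, and let $(\phi,\tau,A)$ be a twist with $\kappa+(q-r)\tau>0$ and $\tau\ddb\vp\ge\kappa\ddb\eta$. Then $g\cdot h=f$ has a holomorphic solution with
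\[
\int_X\frac{|h|^2e^{\phi(\xi)-\vp}}{(\tau+A)|g|^{2q}}\le\int_X\left(\frac1{\tau+A}+\frac{2pK^2}{\kappa+(q-r)\tau}\right)\frac{|f|^2e^{\phi(\xi)-\vp}}{|g|^{2q+2}} .
\]
\end{prop}

\begin{proof}
For the metric $H|g|^{-2q}e^{\phi(\xi)-\vp}$, the curvature expression in Theorem \ref{exist} is at least
\[
(q-r)\tau\omega_g+\tau\ddb\vp-\kappa\ddb\xi-\big(\tau\phi''+\tau''+(\tau')^2/A\big)\ii\di\xi\wedge\dbar\xi .
\]
Since $\ddb\xi=\ddb\eta-\omega_g$, this is at least $(\kappa+(q-r)\tau)\omega_g$. The form $\alpha=\dbar(f\bar g/|g|^2)$ has values in $[g]^*M$, and $|\alpha|^2_{\omega_g}\le p|f|^2/|g|^2$. Solve $\dbar u=\alpha$ in $[g]^*M$ and put $h=f\bar g/|g|^2-u$. The two terms are pointwise orthogonal, which gives the estimate.
\end{proof}

Call smooth data {\it admissible} for $\phi$ if $\phi$ is a smooth function as in Theorem \ref{main} and $\vp-s\eta$ is plurisubharmonic for $a\le s\le b$. Then $\vp-\phi(\xi)$ is plurisubharmonic, because its complex Hessian is
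\[
\ddb\vp-\phi'\ddb\eta+\phi'\omega_g-\phi''\ii\di\xi\wedge\dbar\xi .
\]
For admissible data the estimate of Theorem \ref{main} reads
\begin{equation}\label{goal}
\int_X\frac{|h|^2\phi'(\xi)e^{\phi(\xi)-\vp}}{|g|^{2q}}\le C\int_X\frac{|f|^2e^{\phi(\xi)-\vp}}{|g|^{2q+2}} .
\end{equation}

\begin{cor}\label{old}
For admissible data and $q\ge\min(n,p-1)$, there is a solution satisfying \eqref{goal} with $C=2b+4p$. In particular $\PP^m$ has $(D_r)$ for $r>m$.
\end{cor}

\begin{proof}
As in \cite{gz1,t}, take $\tau(x)=\int_0^\infty e^{\phi(x-y)-\phi(x)}dy$, so that $\kappa=1$. Concavity gives $\phi'\le1/\tau\le b$, and hence $0\le\tau'\le1$. Differentiating $\kappa=1$ gives $\tau\phi''+\tau''=-\tau'\phi'$. Thus $A=1/\phi'$ completes a twist, and $1/\phi'\le\tau+A\le2/\phi'$. Now use \eqref{skoda} and Proposition \ref{basic}. For the last claim take $\eta=0$ and $\phi$ linear.
\end{proof}

\section{A version of Skoda's inequality with smaller exponent}

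\noi{\bf Slopes on curves.}
For an irreducible curve $\Gamma\subset\PP$ of degree $d$, with normalization $\nu$, put
\[
\sigma(\Gamma)=-\mu_{\min}(\nu^*M)/d>0,
\]
where $\mu_{\min}$ is the least slope of a quotient bundle. The number $1+\sigma$ also occurs as a limit of $F$-thresholds \cite{tw}. The following bound is in the spirit of \cite{glp}.

\begin{lem}\label{slope}
We have $\sigma(\Gamma)\le1-c/d$, with strict inequality if $\Gamma$ is not rational.
\end{lem}

\begin{proof}
Discarding trivial summands, we may assume that $\Gamma$ spans $\PP$. Then $\nu^*M$ has rank $c+1$, degree $-d$ and no sections. Let $N$ be a subbundle of rank $i$, with $1\le i\le c$. Its dual is globally generated, and hence is generated by $i+1$ general sections. This gives an exact sequence
\[
0\to N\to\co^{i+1}\to\det N^*\to0 .
\]
Since $N$ has no sections, $h^0(\det N^*)\ge i+1$. Therefore $\deg N\le-i$, strictly if $\Gamma$ is not rational. So the quotient by $N$ has slope at least
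\[
-\frac{d-i}{c+1-i}=-1-\frac{d-c-1}{c+1-i}\ge c-d,
\]
and strictly more if $\Gamma$ is not rational. For $N=0$ the display holds with $i=0$. It is then strict for a non-rational curve, since $c\ge1$ and $d>c+1$.
\end{proof}

\noi{\bf Changing a metric slowly.}
Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.

\begin{lem}\label{slow}
Let $K$ be a compact subset of a K\"ahler manifold with K\"ahler form $\omega_1$. Let $t\le0$ be a function with $e^t$ smooth and $\ddb t\ge-C_0\omega_1$. Let $H_s$, $0\le s\le1$, be a smooth path of metrics for a vector bundle near $K\cap\{t=-\infty\}$, with $H_1$ defined near $K$. Fix $\ve>0$. For all small $\delta$ there is a convex increasing function $u$ of $t$, constant near $-\infty$, such that $H=H_{\chi(\delta t)}e^{-u}$ satisfies on $K$
\[
\ii\Theta_H\ge\ii\Theta_{H_s}\big|_{s=\chi(\delta t)}-\ve\omega_1+\mathbf 1_{\{-2\le\delta t\le-1\}}\,\delta^2\ii\di t\wedge\dbar t .
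\]
\end{lem}

\begin{proof}
Put $\theta=\ddb t+C_0\omega_1\ge0$. Substituting $s=\chi(\delta t)$ changes the curvature only where $-2\le\delta t\le-1$. By the chain rule, the new terms are $\delta\di\dbar t$, $\delta^2\di t\wedge\dbar t$, and products of $\delta\di t$ or $\delta\dbar t$ with bounded forms, all with bounded matrix coefficients. By the Cauchy-Schwarz inequality their sum is at least
\[
-\tfrac\ve2\omega_1-C(\delta\theta+\delta\omega_1+\delta^2\ii\di t\wedge\dbar t),
\]
with $C$ independent of $\delta$. Let $N=9(C+1)$ and $u=-N\log(1-\delta t)$ for $\delta t\ge-2$. Continue $u$ to a smooth convex increasing function that is constant near $-\infty$. Then
\[
\ddb u=u'(\theta-C_0\omega_1)+u''\ii\di t\wedge\dbar t,\qquad 0\le u'\le N\delta .
\]
Where $-2\le\delta t\le-1$ we have $u'\ge N\delta/3$ and $u''\ge N\delta^2/9$. The claim follows for small $\delta$.
\end{proof}

\noi{\bf Metrics near a curve.}
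Now let $\Gamma\subset\PP$ be any algebraic set of dimension at most one, and let $\Sigma$ be the set of its singular and isolated points. Fix a function $t_\Sigma\le0$ on $\PP$ that is smooth off $\Sigma$ and equals $\log|z|^2$ in local coordinates centered at each point of $\Sigma$.

\begin{lem}\label{thick}
Let $H_s$ be a smooth path of metrics for a bundle near $\Gamma$. Suppose that for some $\ve>0$ their restrictions to the curve $\Gamma-\Sigma$ satisfy $\ii\Theta+r\omega\ge\ve\omega$. Then there is a smooth function $v$ such that all $H_se^{-v}$ are $r$-positive near $\Gamma$.
\end{lem}

\begin{proof}
Let $P_i$ be forms of one degree $k$ that generate the ideal sheaf of $\Gamma$, and put $\rho=\sum|P_i|^2/|x|^{2k}$. At points of $\Gamma$ we have $\ddb\rho\ge0$, and on $\Gamma-\Sigma$ its kernel is $T\Gamma$. Take
\[
v=\ve_1\log(e^{t_\Sigma}+\ve_2)+N\rho .
\]
For small $\ve_1$, the Hessian of the first term is at least $-\ve\omega/2$, whatever $\ve_2$ is. For small $\ve_2$, that term gives $r$-positivity at $\Sigma$, and hence near $\Sigma$. On the remaining compact part of $\Gamma$, the curvature form is positive on tensors whose tangent factor lies in $T\Gamma$. So it is positive on all tensors when $N$ is large.
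\end{proof}

\begin{lem}\label{curve}
Let $\se$ be a holomorphic vector bundle near $\Gamma$ and let $r>0$. Suppose that $\mu_{\min}(\se)>-r\deg L$ on each component of the normalization $\tilde\Gamma$ of the one-dimensional part of $\Gamma$. Then $\se$ has an $r$-positive metric near $\Gamma$.
\end{lem}

\begin{proof}
We first argue on $\tilde\Gamma$, as in \cite{u}. There $\se$ has a filtration whose quotients are stable, of slope greater than $-r\deg L$. Each quotient has a projectively flat metric \cite{ns}. After a conformal change it satisfies $\ii\Theta+r\omega>0$ on $\tilde\Gamma$. By rescaling, $\se$ has a metric $H_1$ on $\tilde\Gamma$ with the same property.

Let $H_0$ be a flat metric for $\se$ on a neighborhood of $\Sigma$ in $\PP$. Apply Lemma \ref{slow} on $\tilde\Gamma$ to $t=t_\Sigma$ and the segment from $H_0$ to $H_1$, with small $\ve$. For small $\delta$, the resulting metric $H$ satisfies $\ii\Theta_H+r\omega>0$ on $\Gamma-\Sigma$. Where $\delta t\ge-1$, this follows from the choice of $H_1$. Where $-2\le\delta t\le-1$, it holds because $|\di t|$ is exponentially large in $1/\delta$. Where $\delta t\le-2$, the metric $H_0$ is flat and $u$ is subharmonic.

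Near $\Sigma$ the metric $H$ is a constant multiple of $H_0$. So $H$ extends smoothly to a neighborhood of $\Gamma$ in $\PP$, and Lemma \ref{thick} applies.
\end{proof}

\noi{\bf The inequality.}
We now pass from a linear section of $Y$ to $Y$. Each hyperplane costs one unit of curvature.

\begin{thm}\label{ineq}
Let $Y\subset\PP$ be an algebraic set that meets a linear space of codimension $j$ in a set $\Gamma$ of dimension at most one. Let $r>0$ exceed $\sigma$ for each curve in $\Gamma$. Then for every $r'>r+j$, the bundle $M$ has an $r'$-positive metric near $Y$.
\end{thm}

\begin{proof}
The case $j=0$ is Lemma \ref{curve}, so let $j\ge1$. Choose unitary coordinates $x=(x',\ell)$ in which the linear space is $\{\ell=0\}$, and fix $\delta>0$.

{\it Step 1: a nearly split metric near $\Gamma$.} Near $\Gamma$ the map $x':\co^{p-j}\to L$ is onto. Its kernel $M'$ satisfies $M|_\Gamma=M'|_\Gamma\oplus\co^j$, so it has an $r$-positive metric by Lemma \ref{curve}. Give $L$ the metric $|x'|^{-2}$. By rescaling we get an $r$-positive metric $H_0$ for $\co^{p-j}$ near $\Gamma$ that induces this metric on $L$, and whose second fundamental form $\beta'$ has norm at most $\delta$.

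{\it Step 2: extension over $Y$.} Let $H_1$ be the Euclidean metric of $\co^{p-j}$, and define $H_s$ through its dual, $H_s^*=(1-s)H_0^*+sH_1^*$. On a curve, the inequality $\ii\Theta_H+(r-\ve)\omega\ge0$ says that $|w|^2_{H^*}|x|^{2(r-\ve)}$ is subharmonic for all local holomorphic sections $w$ of the dual bundle. This condition is convex in $H^*$, so Lemma \ref{thick} applies to $H_s$ and gives a function $v$.

Join $H_0$ to $H_0e^{-v}$, and $H_1e^{-v}$ to $H_1$, by varying the exponent linearly. We obtain a path of $r$-positive metrics from $H_0$ to $H_1$ near $\Gamma$, which we reparametrize to be smooth. Lemma \ref{slow}, with $K=Y$ and $t=\log(|\ell|^2/|x|^2)$, now gives an $r$-positive metric $H$ for $\co^{p-j}$ near $Y$ that is a constant multiple of $H_0$ near $\Gamma$.

{\it Step 3: the induced metric on $M$.} Give $\se=\co^{p-j}\oplus\co^j$ the metric $H\oplus\ve|\cdot|^2$, which is $r$-positive for every $\ve>0$. Locally $x$ is a holomorphic section of $\se^*$ with kernel $M$, and
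\[
\|x\|^2=\|x'\|^2+|\ell|^2/\ve .
\]
Let $\beta$ be the component of $\nabla x/\|x\|$ orthogonal to $x$. It is a $(1,0)$-form with values in $x^\perp\cong M^*$. For $w\in T\PP\otimes M$, the Gauss-Codazzi formulas read
\begin{equation}\label{gauss}
\Theta_M(w,w)=\Theta_\se(w,w)-|\beta(w)|^2,\qquad\ddb\log\|x\|^2=\theta+\gamma .
\end{equation}
Here $\theta$ is the semipositive form with $\theta(\zeta,\bar\zeta)=\|\beta(\zeta)\|^2$, and $\gamma=-\langle\ii\Theta_{H^*}x',x'\rangle/\|x\|^2$.

Write $\beta=\beta_1+\beta_2$, where $\beta_2$ has values in $\C x'\oplus\C^j$ and $\beta_1$ is orthogonal to that space. We claim that for small $\ve$, at all points of $Y$,
\[
|\beta_1|\le\delta\quad\text{and}\quad\gamma\ge-\delta^2\omega .
\]
Near $\Gamma$ we have $|\beta_1|=|\beta'|\,\|x'\|/\|x\|\le\delta$. There $\log\|x'\|^2$ is plurisubharmonic, so the second formula in \eqref{gauss}, applied to $x'$, gives the bound on $\gamma$. This neighborhood does not depend on $\ve$. On the rest of $Y$, $\|x\|/|x|\to\infty$ uniformly as $\ve\to0$, and so $\beta_1$ and $\gamma$ tend to $0$. This proves the claim.

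The values of $\beta_2$ are orthogonal to $x$, so they lie in a space of dimension at most $j$. Contracting the tangent factor of $w$ with $\beta_2$ therefore gives an endomorphism of $M$ of rank at most $j$. Its trace is $\beta_2(w)$, and its squared Hilbert-Schmidt norm is at most $\theta(w,w)$. As in Skoda's proof of \eqref{skoda}, this gives $|\beta_2(w)|^2\le j\theta(w,w)$. With $\lambda=(1+\delta)j$ we obtain
\[
|\beta(w)|^2\le\lambda\theta(w,w)+(\delta+\delta^2)|w|^2 .
\]
Hence, by \eqref{gauss},
\[
\ii\Theta_M+\lambda\ddb\log\|x\|^2\ge-(r+\delta+\delta^2+\lambda\delta^2)\,\omega
\]
at all points of $Y$. Multiply the metric of $M$ by $(|x|/\|x\|)^{2\lambda}$. If $\delta$ was chosen small, the result is $r'$-positive on $Y$, and so near $Y$.
\end{proof}

\begin{cor}\label{nak}
If $Y$ is an algebraic set and $r>q(Y)$, then $M$ has an $r$-positive metric near $Y$, and some neighborhood of $Y$ has $(D_r)$. If $Y$ is irreducible and its general curve section is not rational, both statements also hold for some $r<q(Y)$.
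\end{cor}

\begin{proof}
Cut $Y$ by $j=\max(\dim Y-1,0)$ general hyperplanes. The curves in the section come from the components of top dimension. By Bertini's theorem each such component gives an irreducible curve with the same $c$ and $d$. Lemma \ref{slope} and Theorem \ref{ineq} give the metric. For $(D_r)$, take the metric belonging to a slightly smaller exponent, shrink the neighborhood, and apply Proposition \ref{basic} with the twist $(0,1,1)$.
\end{proof}

\section{Estimates at the critical exponent}

\noi{\bf Curves.}
For curves the exponent of Theorem \ref{ineq} is exact.

\begin{prop}\label{exact}
Every irreducible curve satisfies $q_*(\Gamma)=\sigma(\Gamma)$.
\end{prop}

\begin{proof}
Lemma \ref{curve} and Proposition \ref{basic} give $q_*\le\sigma$. Let $0<r<\sigma$ be rational. Then $\nu^*M$ twisted by $rL$ is not nef \cite[\S6.4]{l}. So on some smooth curve $B$, finite over $\Gamma$, the bundle $M$ has a quotient line bundle $N^{-1}$ with $\deg N>r\deg L$. Now $H^1(B,M\otimes(K_B+N))$ maps onto $H^1(B,K_B)\ne0$, while $H^1(B,K_B+N)=0$. Hence
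\[
H^0(B,K_B+N)^p\to H^0(B,K_B+N+L)
\]
is not onto. But $(D_r)$ would make it onto. Indeed, we could apply $(D_r)$ off a finite set, with the weight of a positively curved metric for $N-rL$, and the $L^2$ solution would extend to $B$.
\end{proof}

\noi{\bf Images of projective space.}
Here we divide repeatedly by the coordinates, and only the last division is critical.

\begin{prop}\label{image}
Let $Y$ be the image of $\PP^m$ under forms $G=(G^1,\dots,G^p)$ of degree $N$ without common zeros. Let $k$ be the least integer such that the ideal $(G)$ contains all forms of degree $k$. Then
\[
q_*(Y)=\frac{k+m}N-1 .
\]
For $q\ge q_*(Y)$ and admissible data with values in $Y$, there is a solution satisfying \eqref{goal}, with $C$ depending only on $G$, $q$ and a bound for $b$.
\end{prop}

\begin{proof}
Let $P\notin(G)$ be a form of degree $k-1$. If $(r+1)N<k+m$, then $|P|^2|G|^{-2r-2}$ is integrable on the unit ball of $\C^{m+1}$. Property $(D_r)$, applied off a hyperplane, would give an $L^2$ solution of $G\cdot h=P$, and so $P\in(G)$. Thus $q_*(Y)\ge(k+m)/N-1$.

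It remains to prove \eqref{goal} when $(q+1)N\ge k+m$, since linear $\phi$ and $\eta=0$ then give the opposite inequality. We may assume $X$ connected. The analytic set $\{(x,z):G(z)=g(x)\}\subset X\times\C^{m+1}$ is finite and surjective over $X$. Off a hypersurface of $X$ it is an unbranched covering $X'$, which is Stein. It is enough to solve on $X'$: the average of a solution over the sheets satisfies the same estimate, and extends across the hypersurface.

On $X'$ the functions $|g|$ and $|z|^N$ are comparable. So $\xi_1=1+\eta/N-\log|z|^2$ satisfies $|\xi-N\xi_1|\le K$, with $K$ depending only on $G$. Put
\[
\phi_1(x)=\phi(Nx-K),\qquad\vp_1=\vp+((q+1)N-k-m)\log|z|^2 .
\]
Then $|\phi_1(\xi_1)-\phi(\xi)|\le2Kb$ and $\phi_1'(\xi_1)\ge\phi'(\xi)$. The data $(z,\vp_1,\eta/N)$ are admissible for $\phi_1$, so $\Psi=\vp_1-\phi_1(\xi_1)$ is plurisubharmonic. The right hand side of \eqref{goal} is comparable to $I=\int|f|^2|z|^{-2(k+m)}e^{-\Psi}$.

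Divide $k-1$ times by $z$, using $(D_r)$ for $\PP^m$ with $r=k+m-1,\dots,m+1$. Then divide once more, using Corollary \ref{old} with exponent $m$. We obtain $f=\sum_{|J|=k}z^Jf_J$ with
\[
\int_{X'}|f_J|^2|z|^{-2m}\phi_1'(\xi_1)e^{-\Psi}\le CI .
\]
Write $z^J=G\cdot P_J$, where $P_J$ is a tuple of forms of degree $k-N$. Then $h=\sum P_J(z)f_J$ solves $g\cdot h=f$. It satisfies \eqref{goal} because $|h|^2\le C|z|^{2(k-N)}\sum|f_J|^2$.
\end{proof}

\noi{\bf Averaging over hyperplanes.}
For $\ell\in\C^p-\{0\}$ let $\Pi_\ell=\{\ell\cdot x=0\}$.

\begin{lem}\label{hyper}
Let $Z\subset\PP$ and $r>0$. If the set of $\ell$ for which $Z\cap\Pi_\ell$ has $(D_r)$ is not a null set, then $Z$ has $(D_{r+1})$.
\end{lem}

\begin{proof}
Give $\C^p$ the standard Gaussian probability measure. There are $K\ge1$ and a set $\Lambda\subset\{1\le|\ell|\le2\}$ of outer measure $\mu>0$ on which $(D_r)$ holds with constant $K$. Below, $C$ depends only on $r$, $K$ and $\mu$.

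Take data for $(D_{r+1})$, and put
\[
W=|g|^{-2r-2}e^{-\vp},\qquad I=\int_X|f|^2|g|^{-2}W,\qquad\alpha_\ell=|\ell\cdot g|/|g| .
\]
By Cartan's Theorem B, $g\cdot h=f$ has a holomorphic solution on $X$. Fix an open set $\Omega\Subset X$, and let $h_0$ be the solution on $\Omega$ that minimizes $J=\int_\Omega|h_0|^2W$. By Montel's theorem it is enough to prove $J\le CI$.

The variable $\ell\cdot g/|g|$ is a standard complex Gaussian. Hence, by the theorems of Fubini and Fatou, the three functions
\[
\liminf_{i\to\infty}\ i^2\!\int_{\{|\ell\cdot g|<1/i\}}|f|^2W,\qquad\int_X\frac{|f|^2W}{\alpha_\ell|g|^2},\qquad\int_\Omega\frac{|h_0|^2W}{\alpha_\ell}
\]
of $\ell$ have means at most $I$, $\sqrt\pi I$ and $\sqrt\pi J$. By Sard's theorem, $0$ is a regular value of $w=\ell\cdot g$ for almost all $\ell$. By Chebyshev's inequality we can choose such an $\ell$ in $\Lambda$ at which each of the three functions is at most $4/\mu$ times the bound for its mean.

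Write $f=f_\ell\wedge dw$ along the Stein manifold $S=\{w=0\}$. The first bound gives $\int_S|f_\ell|^2W\le CI$. Solve $g\cdot k=f_\ell$ on $S$ by $(D_r)$, and extend $k$ by Theorem \ref{extend}. (If $S$ is empty, take $\tilde k=0$.) Then $\int_X|\tilde k|^2\alpha_\ell^{-1}W\le CI$, and $f-g\cdot\tilde k$ vanishes on $S$. So
\[
h=\tilde k+\ell\,\frac{f-g\cdot\tilde k}{w}
\]
is a holomorphic solution on $X$. It satisfies $|h|\le4\alpha_\ell^{-1}(|\tilde k|+|f|/|g|)$, and the second bound gives $\int_X|h|^2\alpha_\ell W\le CI$. By minimality, $h_0$ is orthogonal to $h-h_0$ on $\Omega$. The third bound now gives
\[
J^2=\left|\int_\Omega\langle h,h_0\rangle W\right|^2\le\int_\Omega|h|^2\alpha_\ell W\int_\Omega|h_0|^2\alpha_\ell^{-1}W\le CIJ .\qedhere
\]
\end{proof}

\noi{\bf Scrolls.}
Let $T=\PP(\se)\to\PP^1$, where $\se=\co(d_1)\oplus\co(d_2)$, $1\le d_1\le d_2$ and $d=d_1+d_2$. Let $\pi:T\to\PP$ be a morphism, birational onto its image $Z$, that pulls $L$ back to the tautological quotient bundle. Let $c$ be the codimension of $Z$ in its span.

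\begin{lem}\label{scroll}
The surface $Z$ has $(D_r)$ for $r>\max(1,2-c/d_2)$.
\end{lem}

\begin{proof}
Let $\Phi$ be the class of a fiber. A real class $\alpha L+\beta\Phi$ is ample if and only if $\alpha>0$ and $\alpha d_1+\beta>0$. The two summands of $\se$ give sections $y_i\in H^0(T,L-d_i\Phi)$ without common zeros. Put $\Sigma=\{y_2=0\}$.

Since $\pi$ has no base points, $\co^p\to\se$ is onto. Its kernel is $\sk=\bigoplus\co(-k_i)$, where exactly $c+1$ of the $k_i$ are positive, the others are zero, and $\sum k_i=d$. Thus $k_i\le d-c$. The bundle $\pi^*M$ contains the pull-back of $\sk$, with quotient $d\Phi-L$.

By hypothesis $d_1+(r-1)d_2>d-c$. So for $\lambda\in(0,r-1)$ close to $r-1$, the class
\[
rL-\lambda\Sigma=(r-\lambda)L+\lambda d_2\Phi
\]
is ample after adding any of $-k_i\Phi$ or $d\Phi-L$. Fix a smooth norm for $y_2$. By rescaling, there are a K\"ahler form $\omega_T$ and a smooth metric $H$ for $\pi^*M$ such that $H|y_2|^{-2\lambda}$ satisfies $\ii\Theta+r\pi^*\omega\ge\omega_T$ on $T-\Sigma$.

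Since $r>1$, Corollary \ref{nak} gives a neighborhood $U$ of $\pi(\Sigma)\cup{\rm Sing}\,Z$ with $(D_r)$. Take data for $(D_r)$ with $X$ connected and $[g](X)\subset Z$. We may assume $[g](X)\not\subset U$. Then $[g]$ lifts to a map $\iota$ to the normalization $T$.

Let $z$ be homogeneous coordinates on $\PP^1$. The function $v=|y_2/y_1|^2|z|^{2(d_2-d_1)}$ is plurisubharmonic on $\{y_1\ne0\}$. Choose $\ve$ so that $T_0=\{v<\ve\}$ maps into $U$. Then $\iota^{-1}(T_0)$ is Stein, and $(D_r)$ gives a solution $h'$ there. Fix a smooth function $\chi_0$ on $T$, supported in $T_0$ and equal to $1$ near $\Sigma$, and put
\[
h''=\chi_0h'+(1-\chi_0)f\bar g/|g|^2 .
\]
The form $\dbar h''$ has values in $[g]^*M$ and vanishes over a fixed neighborhood of $\Sigma$. Its norm with respect to $\iota^*\omega_T$ is at most $C(|h'|+|f|/|g|)$, where $h'$ is extended by zero.

Solve $\dbar u=\dbar h''$ on the Stein manifold $X-\iota^{-1}(\Sigma)$ by Theorem \ref{exist}, with $\tau=A=1$ and the metric $H|y_2|^{-2\lambda}|g|^{-2r}e^{-\vp}$. Since $|y_2|$ is bounded, $h=h''-u$ satisfies the estimate of $(D_r)$. Being locally $L^2$, it extends to $X$.
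\end{proof}

\noi{\bf The remaining varieties.}
By a {\it Veronese projection} we mean a birational image of $\PP^2$ under a system of conics without base points.

\begin{prop}\label{dich}
Let $Y$ be irreducible, of dimension $m\ge1$. Then $q_*(Y)<q(Y)$, unless $Y$ is a linear space, a cone over a rational curve, or a cone over a Veronese projection.
\end{prop}

\begin{proof}
By Corollary \ref{nak} we may assume that the general curve section is rational, and we may assume $d\ge2$. Let $Y_m\to Y$ be a resolution. General hyperplanes cut out smooth irreducible varieties $Y_m\supset\dots\supset Y_1\cong\PP^1$. For $i\ge2$, Kawamata-Viehweg vanishing gives $H^1(Y_i,-L)=0$, so $H^1(Y_i,\co)$ injects into $H^1(Y_{i-1},\co)$. All these groups therefore vanish, and
\[
h^0(Y_m,L)=h^0(Y_1,L)+m-1=d+m .
\]
So $|L|$ maps $Y_m$ birationally onto a variety $W\subset\PP^{d+m-1}$ of minimal degree $d$, and $Y$ is a birational projection of $W$ from a center disjoint from $W$. By the theorem of del Pezzo and Bertini \cite{eh}, $W$ is a cone over a smooth variety $W_0$, which is a quadric, a rational normal scroll, or the Veronese surface.

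Suppose that $W_0$ is a curve or the Veronese surface. The center misses every line in $W$. Hence $Y$ is a cone, with vertex the image of the vertex of $W$, over a base point free birational projection of $W_0$. These are the listed exceptions.

Otherwise $W_0$ is a quadric or a scroll of dimension at least $2$, and the vertex has codimension at least $3$ in $W$. Then $m-2$ general hyperplanes of $\PP$ cut $W$ in a smooth surface of minimal degree. This surface contains lines, so it is a scroll. Thus Lemma \ref{scroll} applies to the general surface section of $Y$, with the same $c$ and $d$ and with $d_2\le d-1$. Applying Lemma \ref{hyper} $m-2$ times gives
\[
q_*(Y)\le m-2+\max\left(1,2-\frac c{d-1}\right)=m-\frac c{d-1}<q(Y).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{open} and \ref{sharp}}\label{proofs}

\noi{\bf Cones.}
Suppose that $Y$ is a cone, with vertex of dimension $j-1$, over the image $Y_0$ of a projective space under forms $G_0$ of degree $N$. Linear changes of coordinates in $\PP$ affect only the constants. After such a change, $Y$ is parametrized by $(G_0,y_1^N,\dots,y_j^N)$. Hence all the exceptions in Proposition \ref{dich} are images of $\PP^m$. The new generators add $j(N-1)$ to the number $k$ of Proposition \ref{image}, so
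\begin{equation}\label{cone}
q_*(Y)=q_*(Y_0)+j,\qquad q(Y)=q(Y_0)+j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
The inequality follows from Corollary \ref{nak}. By Proposition \ref{dich} and \eqref{cone}, it remains to decide equality in three cases. For a linear space, $N=k=1$ and $q_*=m$. For a rational curve, Proposition \ref{exact} shows that equality means $\mu_{\min}(\nu^*M)=c-d$. By Lemma \ref{slope} this is the condition in (2).

For a Veronese projection we have $q_*=k/2$ and $q(Y)=2-c/4$, with $1\le c\le3$. Equality forces $c=2$. Conversely, if $c=2$, the ideal contains only five independent conics. Then $k\ge3$, and equality holds.

The last assertion follows from the monomial example in Section \ref{cors}.
\end{proof}

\noi{\bf Reduction to smooth data.}
Remove a proper subvariety from $X$ to make it Stein. Then remove a hypersurface, to obtain a Stein manifold $X_0$ on which $E$ and $F$ are trivial, $g$ has no zeros, and there is a local biholomorphism $z:X_0\to\C^n$. We can use $z$ to regularize functions by convolution on relatively compact Stein open sets $\Omega_i$ exhausting $X_0$. Put $\vp=\psi-(q+1)\eta$. A solution on $X_0$ that is locally $L^2$ on $X$ extends across both removed sets.

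\begin{proof}[Proof of Theorem \ref{open}]
Choose $r$ with $q(Y)<r<q$. Corollary \ref{nak} gives an $r$-positive metric for $M$ near $Y$. It is comparable to the Euclidean metric on a smaller neighborhood $U$. For smooth data, Proposition \ref{basic} then gives the theorem.

In general, $\kappa/\tau=(\phi+\log\tau)'$ is non-negative and non-increasing. So $\gamma=(\kappa/\tau)\ddb\eta$ is continuous on $X$, and $\ddb\vp\ge\gamma$. In particular $\vp$ is locally bounded above. On $\Omega_i$, add $(1+|z|^2)/i$ to a sufficiently fine convolution of $\vp$. This gives smooth functions $\vp_i\ge\vp$ with $\ddb\vp_i\ge\gamma$, which are locally uniformly bounded above and tend to $\vp$ almost everywhere. By Montel's theorem and Fatou's lemma, the corresponding solutions have a limit on $X_0$ with the required estimate. The hypothesis at $+\infty$ makes the weight for $h$ locally bounded below on $X$, so $h$ extends.
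\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove \eqref{goal} for admissible data. If $q=n$, this is Corollary \ref{old}. So let $q=q(Y)$. If $q_*(Y)<q$, apply $(D_q)$ with the plurisubharmonic weight $\vp-\phi(\xi)$, and use $\phi'\le b$. Otherwise $q_*(Y)=q$ and $Y$ is an image of $\PP^m$, so Proposition \ref{image} applies.

For the general case we first adjust $\phi$. Replace $\phi'(x)$ by $\max(\phi'(x),\phi'(0)e^{-qx})$ for $x\ge0$. Then convolve $\phi$ with a smooth probability density supported in $[0,1]$. These operations preserve concavity and the bounds $a\le\phi'\le b$. They increase $\phi'$, and they change $\phi$ by at most $b/q+b\le b(d+1)$. We may therefore assume that $\phi$ is smooth and that
\begin{equation}\label{lower}
\phi'(x)\ge\ve_0\min(1,e^{-qx})\quad\text{for some }\ve_0>0.
\end{equation}

Let $\vp_i,\eta_i$ be convolutions of $\vp,\eta$ on $\Omega_i$ with a common radial kernel, and put $\xi_i=1+\eta_i-\log|g|^2$. These data are admissible, and $\vp_i-s\eta_i\ge\vp-s\eta$ for $a\le s\le b$. Since $\phi$ is an infimum of affine functions with slopes in $[a,b]$, it follows that
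\[
\phi(\xi_i)-\vp_i\le\phi(\xi)-\vp .
\]
So we get solutions $h^{(i)}$ on $\Omega_i$ for which the right hand side of \eqref{goal} is at most that of the theorem.

It remains to bound the weights for $h^{(i)}$ from below. From $\phi(x)\ge\phi(0)+\min(ax,bx)$ we get
\[
\phi(\xi)-\vp\ge\phi(0)+\min_{s=a,b}\big(s-s\log|g|^2-(\vp-s\eta)\big),
\]
which is locally bounded below on $X$. By \eqref{lower} and the upper bound on $\eta$, the factor $\phi'(\xi)|g|^{-2q}$ is locally bounded away from zero on $X$. The same bounds hold for the regularized weights, uniformly in $i$, on compact subsets of $X_0$. Hence a subsequence of $h^{(i)}$ converges on $X_0$ to a solution $h$. By Fatou's lemma it satisfies the required estimate. It is then locally $L^2$ on $X$, and so extends to $X$.
\end{proof}

\begin{thebibliography}{GLP}

\bibitem[A]{a} R. Albesiano, {\it A degeneration approach to Skoda's division theorem}, arXiv:2212.07298.

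\bibitem[D]{d} J.-P. Demailly, {\it On the Ohsawa-Takegoshi-Manivel $L^2$ extension theorem}, Progr. Math. 188 (2000), 47--82.

\bibitem[EL]{el} L. Ein and R. Lazarsfeld, {\it Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. 111 (1993), 51--67.

\bibitem[EH]{eh} D. Eisenbud and J. Harris, {\it On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.

\bibitem[GLP]{glp} L. Gruson, R. Lazarsfeld and C. Peskine, {\it On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983), 491--506.

\bibitem[GZ1]{gz1} Q. Guan and X. Zhou, {\it A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. 181 (2015), 1139--1208.

\bibitem[GZ2]{gz2} Q. Guan and X. Zhou, {\it A proof of Demailly's strong openness conjecture}, Ann. of Math. 182 (2015), 605--616.

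\bibitem[J]{j} J. Jeong, {\it Skoda division theorem on compact K\"ahler manifolds for line bundles with singular hermitian metrics}, arXiv:2607.29669.

\bibitem[K]{k} D. Kim, {\it Skoda division of line bundle sections and pseudo-division}, arXiv:1408.6569.

\bibitem[L]{l} R. Lazarsfeld, {\it Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[NS]{ns} M. S. Narasimhan and C. S. Seshadri, {\it Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem[O]{o} T. Ohsawa, {\it Generalization of a precise $L^2$ division theorem}, Adv. Stud. Pure Math. 42 (2004), 249--261.

\bibitem[OT]{ot} T. Ohsawa and K. Takegoshi, {\it On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem[Si]{siu} Y.-T. Siu, {\it Multiplier ideal sheaves in complex and algebraic geometry}, Sci. China Ser. A 48 (2005), suppl., 1--31.

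\bibitem[Sk1]{s72} H. Skoda, {\it Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972), 545--579.

\bibitem[Sk2]{s78} H. Skoda, {\it Morphismes surjectifs de fibr\'es vectoriels semi-positifs}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 577--611.

\bibitem[T]{t} M. Takakura, {\it On the sharp $L^2$-estimates of Skoda division theorem}, arXiv:2505.05938.

\bibitem[TW]{tw} V. Trivedi and K.-I. Watanabe, {\it Hilbert-Kunz density functions and $F$-thresholds}, arXiv:1808.04093.

\bibitem[U]{u} H. Umemura, {\it Some results in the theory of vector bundles}, Nagoya Math. J. 52 (1973), 97--128.

\bibitem[V]{v} D. Varolin, {\it Division theorems and twisted complexes}, Math. Z. 259 (2008), 1--20; arXiv:math/0607327. References are to the arXiv version.

\end{thebibliography}

\end{document}
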